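\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\centerline{{\bf Absolute continuity of time marginals of Ornstein--Uhlenbeck}}

\centerline{{\bf processes with critical adapted perturbations}}

\vskip .2in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} We show that an Ornstein--Uhlenbeck process with drift $-Ax$ and
cylindrical noise, perturbed by an adapted term of bounded variation in the norm
$|(1+A)^{-1/2}\cdot|$, has at almost every time a distribution that is absolutely
continuous with respect to the unperturbed Gaussian one. No moment conditions are
imposed, and the norm cannot be weakened. As a consequence, for an arbitrary Borel
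mapping $F$, all transition probabilities and invariant measures of every Markov
solution of $dX=(-AX+A^{1/2}F(X))\,dt+dW$ are absolutely continuous with respect to
the Gaussian invariant measure. We also treat perturbations having half a derivative
in time. For the Wiener process we find the exact threshold: all adapted perturbations
with modulus of continuity $s^{1/2}\delta(s)$, where $\delta$ is regular, preserve
absolute continuity of marginals if and only if $\int_0^1\delta(s)^2s^{-1}\,ds<\infty$.

\vskip .1in

\section{Introduction}

Let $A$ be a nonnegative self-adjoint operator with an eigenbasis in a separable
Hilbert space and let $W$ be a cylindrical Wiener process. Consider the equation
\begin{equation}\label{eq1}
dX_t=-AX_t\,dt+dW_t+v_t\,dt
\end{equation}
with an adapted drift $v$, and denote by $Z$ its solution for $v=0$.
By Girsanov's theorem (see \cite{LS}), the law of $X$ on the path space is absolutely
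continuous with respect to that of $Z$ if $\int_0^T|v_t|^2\,dt<\infty$ almost surely.
Stochastic partial differential equations with transport terms or reflection
usually violate this condition. The distribution of $X_t$ at a single time is more
robust than the law of the whole path, and its absolute continuity has been studied
along two lines.

The first line concerns stationary distributions $\mu$ for drifts $v_t=v(X_t)$.
Absolute continuity with respect to the Gaussian invariant measure $\gamma$ was proved by
Shigekawa \cite{Sh} for bounded $v$ and by Bogachev and R\"ockner \cite{BR95} for
$|v|\in L^2(\mu)$; see also \cite{DD}. Bogachev, Shaposhnikov and Shaposhnikov
\cite{BSS} reached the condition $|v|\in L^1(\mu)$ and showed that the density $f$
satisfies $f(\log(1+f))^\alpha\in L^1(\gamma)$ for $\alpha<1/4$.
In \cite{Sh}, \cite{BR95} and \cite{BSS} the drift is measured in the norm of the
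space where the noise is cylindrical.

The second line is the time-shifted Girsanov method of Mattingly and Suidan \cite{MS},
developed in \cite{MRS} and \cite{CHT}. For fixed $t$ one replaces $v_s$ by
$2e^{-(t-s)A}v_{2s-t}$, $t/2\le s\le t$, which does not change $X_t$, and needs the new
drift to be square integrable. This is so if $(1+A)^{-\beta}v$ is bounded in time for some
$\beta<1/2$. Averaging in $t$ shows that for almost every $t$ it is enough to have
$(1+A)^{-1/2}v$ in $L^2$ with respect to time. The exponent $1/2$ is critical, since a
constant drift $v$ preserves absolute continuity precisely when $|(1+A)^{-1/2}v|<\infty$.
It is also the exponent of the critical equations studied in~\cite{Pr}.

Thus one method allows drifts that are only integrable, and the other allows drifts
that are spatially rough. This leaves the question of whether both are admissible at
once, that is, whether absolute continuity holds under the sole condition
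\begin{equation}\label{eq2}
\int_0^T|(1+A)^{-1/2}v_t|\,dt<\infty\quad\hbox{almost surely.}
\end{equation}
This condition says only that the drift is Bochner integrable in the dual of the
energy space. To our knowledge the question has not been answered. The time shift
needs square integrability. The semigroup argument of \cite{BSS} rests on
integrating a gradient bound of order $t^{-1/2}$, and in the critical norm this
bound becomes $t^{-1}$. The divergence is genuine: under (\ref{eq2}) the Cameron--Martin
norm of $X_t-Z_t$ need not be integrable in~$t$ (see Remark~\ref{r3}).

We answer the question in the affirmative, and we allow $v_t\,dt$ to be any vector
measure of finite variation in the critical norm. The proof uses the idea of moving
the drift to later times from \cite{MS}, but spreads each piece of the drift
continuously over the remaining time. As a function of the terminal time, the new
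drift is then a vector-valued singular integral of the old one, and the
Calder\'on--Zygmund theorem gives a weak type bound independent of the dimension.
In the stationary case we obtain $f(\log(1+f))^\alpha\in L^1(\gamma)$ for all
$\alpha<1/2$, and this range is exact under our hypothesis.

We then consider perturbations of infinite variation, for which half a derivative in
time turns out to be sufficient. This is sharp already for the one-dimensional Wiener
process: beyond a square Dini condition there is an adapted perturbation that keeps
the process, at each fixed time, in one and the same Lebesgue null set.
The earlier finite-dimensional methods of \cite{FP} and \cite{DR} for proving the
existence of densities require a power gain over the critical scaling.
Our threshold is a probabilistic counterpart of the one known for caloric measure
in time-dependent domains (see \cite{KW} and \cite{LeS}).

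\section{Main results}

In this section the state space is $\mathbb{R}^d$, the operator $A$ is symmetric and
nonnegative, and $T>0$. The letter $C$ stands for absolute constants.
Let $W$ be a Wiener process with respect to a filtration
$(\mathcal{F}_t)$ satisfying the usual conditions, let $X_0$ be $\mathcal{F}_0$-measurable,
and let
$$
Z_t=e^{-tA}X_0+\int_0^te^{-(t-s)A}\,dW_s .
$$
For a process $X$ we denote by $\mu_t$ the law of $(X_0,X_t)$, and by $\gamma_t$ the law
of $(X_0,Z_t)$. Lebesgue measure on the line is denoted by ${\rm mes}$.

Let $V$ be an adapted right-continuous process of bounded variation with $V_0=0$, and let
$\mathcal{V}$ be the variation on $[0,T]$ of the process $(A+T^{-1})^{-1/2}V$.

\begin{theorem}\label{t1}
Suppose that
\begin{equation}\label{sde}
X_t=X_0-\int_0^tAX_s\,ds+W_t+V_t .
\end{equation}
Then there is a measurable process $U_t\in[0,+\infty]$, $0<t\le T$, such that almost surely
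\begin{equation}\label{weak}
{\rm mes}\{t\in(0,T]\colon U_t>R\}\le C\,\mathcal{V}/R\quad\forall\,R>0,
\end{equation}
and for all $t$ outside a countable set, all $R>0$ and all Borel sets $B$ one has
\begin{equation}\label{set}
\mu_t(B)\le P(U_t>R)+e^{R^2/2}\gamma_t(B)^{1/2}.
\end{equation}
In particular, $\mu_t\ll\gamma_t$ for almost all $t$, and the densities
$f_t=d\mu_t/d\gamma_t$ satisfy
\begin{equation}\label{dens}
\int_0^T\mu_t\bigl(f_t>e^{2R^2}\bigr)\,dt\le
\mathbb{E}\min\{T,C\,\mathcal{V}/R\}+Te^{-R^2/2}.
\end{equation}
\end{theorem}

Since no constant depends on $d$ or $A$, the theorem passes to infinite dimensions;
this is done in Section~3. We need two lemmas. The first is a standard localized
form of Girsanov's theorem.

\begin{lemma}\label{l1}
Let $t,R>0$ and let $u$ be a progressively measurable process on $[0,t]$.
Suppose that on an event $\Omega_R$ we have
$$
\int_0^t|u_s|^2\,ds\le R^2,\qquad X_t=Z_t+\int_0^te^{-(t-s)A}u_s\,ds .
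$$
Then $\mu_t(B)\le 1-P(\Omega_R)+e^{R^2/2}\gamma_t(B)^{1/2}$ for every Borel set $B$.
\end{lemma}

\begin{proof}
Let $\sigma=t\wedge\inf\{s\colon \int_0^s|u_r|^2\,dr\ge R^2\}$ and
$\widetilde u=uI_{[0,\sigma]}$. Then $\int_0^t|\widetilde u_s|^2\,ds\le R^2$, and on
$\Omega_R$ we have $\widetilde u_s=u_s$ for almost all $s$. Put
$$
\widetilde X=Z_t+\int_0^te^{-(t-s)A}\widetilde u_s\,ds,\qquad
M=\exp\Bigl(-\int_0^t\langle\widetilde u_s,dW_s\rangle
-\frac12\int_0^t|\widetilde u_s|^2\,ds\Bigr).
$$
The probability measure $M\cdot P$ coincides with $P$ on $\mathcal{F}_0$, and under it
$W_s+\int_0^s\widetilde u_r\,dr$ is an $(\mathcal{F}_s)$-Wiener process.
Hence $(X_0,\widetilde X)$ has the law $\gamma_t$ under $M\cdot P$. Moreover,
$$
\mathbb{E}M^{-1}\le e^{R^2}\,\mathbb{E}\exp\Bigl(\int_0^t\langle\widetilde u_s,dW_s\rangle
-\frac12\int_0^t|\widetilde u_s|^2\,ds\Bigr)=e^{R^2}.
$$
By the Cauchy inequality,
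$P((X_0,\widetilde X)\in B)\le(\mathbb{E}M^{-1})^{1/2}\gamma_t(B)^{1/2}$.
Finally, $X_t=\widetilde X$ on $\Omega_R$.
\end{proof}

The second lemma is deterministic. It uses the following form of the
Calder\'on--Zygmund theorem (see \cite{BCP} or \cite[Chapter~II]{St}).
Let $K$ be an integrable function on $\mathbb{R}$ with values in the space of bounded
operators between two separable Hilbert spaces. Suppose that
$\|K*g\|_{L^2}\le C_0\|g\|_{L^2}$ for all $g$ and
\begin{equation}\label{horm}
\int_{|a|>2|s|}\|K(a-s)-K(a)\|\,da\le C_0\quad\forall\,s .
\end{equation}
Then ${\rm mes}\{\|K*g\|>R\}\le CC_0\|g\|_{L^1}/R$.

Fix once and for all a function $\phi\in C_0^\infty((0,1/2))$ with integral $1$.
Let $\Lambda$ be a positive definite operator on $\mathbb{R}^d$ and let
$\mathcal{H}=L^2((0,\infty),\mathbb{R}^d)$. Define
$K(a)\colon\mathbb{R}^d\to\mathcal{H}$ by $K(a)=0$ for $a\le0$ and
$$
\bigl(K(a)h\bigr)(r)=\frac1a\,\phi\Bigl(\frac ra\Bigr)\Lambda^{1/2}e^{-(a-r)\Lambda}h,
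\quad a>0 .
$$

\begin{lemma}\label{l2}
For every $\mathbb{R}^d$-valued measure $m$ on $\mathbb{R}$ of finite variation $\|m\|$ one has
$$
{\rm mes}\{t\colon \|K*m(t)\|_{\mathcal{H}}>R\}\le C\|m\|/R .
$$
\end{lemma}

\begin{proof}
On an eigenvector of $\Lambda$ with eigenvalue $\lambda$ the operator $K(a)$ acts as
multiplication by the element $k_\lambda(a)\in L^2(0,\infty)$ given by
$r\mapsto\lambda^{1/2}a^{-1}\phi(r/a)e^{-\lambda(a-r)}$.
Since $a-r\ge a/2$ on its support, we have
$$
\|k_\lambda(a)\|\le C\lambda^{1/2}a^{-1/2}e^{-\lambda a/2},\qquad
\|k_\lambda'(a)\|\le C\lambda^{1/2}a^{-1/2}(a^{-1}+\lambda)e^{-\lambda a/2}.
$$
The first bound gives $\int_0^\infty\|k_\lambda(a)\|\,da\le C$ for all $\lambda>0$.
Hence $K$ is integrable, although its $L^1$-norm may grow with $d$. Writing $g=(g_j)$ in an
eigenbasis of $\Lambda$ and applying Young's inequality to each component, we obtain
$$
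\|K*g\|_{L^2}^2=\sum_j\|k_{\lambda_j}*g_j\|_{L^2}^2\le C\|g\|_{L^2}^2 .
$$
The second bound gives $\|K'(a)\|=\max_j\|k_{\lambda_j}'(a)\|\le Ca^{-2}$ for $a>0$.
If $|a|>2|s|$, then $a$ and $a-s$ have the same sign, so (\ref{horm}) holds with an absolute
constant. This proves the claim for absolutely continuous $m$. In the general case we
apply it to mollifications $m*\varrho_\varepsilon$ and use the fact that
$K*m*\varrho_\varepsilon\to K*m$ in $L^1(\mathbb{R},\mathcal{H})$.
\end{proof}

We can now construct the drift that replaces $dV$ for a given terminal time $t$. Set
\begin{equation}\label{control}
u^t_s=\int_{(0,t)}\frac1{t-q}\,\phi\Bigl(\frac{t-s}{t-q}\Bigr)e^{-(s-q)A}\,dV_q,\qquad
U_t=\Bigl(\int_0^t|u^t_s|^2\,ds\Bigr)^{1/2}.
\end{equation}
The integrand vanishes unless $t-q>2(t-s)$, and then $q<s$. Hence the process
$(u^t_s)_{0\le s<t}$ is adapted. It is also continuous, and $U$ is jointly measurable.

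\begin{proposition}\label{p1}
For every $t\in(0,T]$ one has
\begin{equation}\label{repr}
\int_0^te^{-(t-s)A}u_s^t\,ds=\int_{(0,t)}e^{-(t-q)A}\,dV_q .
\end{equation}
In addition, the process $U$ satisfies {\rm(\ref{weak})}.
\end{proposition}

\begin{proof}
We have $e^{-(t-s)A}e^{-(s-q)A}=e^{-(t-q)A}$, and for $0<q<t$ the function
$s\mapsto(t-q)^{-1}\phi((t-s)/(t-q))$ has integral $1$ over $(0,t)$.
So (\ref{repr}) follows by Fubini's theorem. Next, let
$$
\Lambda=A+T^{-1},\qquad m(dq)=e^{-q/T}I_{(0,T]}(q)\,\Lambda^{-1/2}\,dV_q .
$$
Then $\|m\|\le\mathcal{V}$. Since $e^{-(s-q)\Lambda}e^{-q/T}=e^{-s/T}e^{-(s-q)A}$,
for almost all $t\le T$ we have
$$
u^t_s=e^{s/T}\bigl(K*m(t)\bigr)(t-s)\quad\hbox{for almost all }s\in(0,t).
$$
Therefore $U_t\le e\|K*m(t)\|_{\mathcal{H}}$, and Lemma~\ref{l2} applies to each path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
By the variation of constants formula,
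$$
X_t=Z_t+\int_{(0,t]}e^{-(t-q)A}\,dV_q .
$$
There are at most countably many $t$ at which $V$ jumps with positive probability.
For all other $t$, formula (\ref{repr}) shows that Lemma~\ref{l1} applies to $u^t$
and the event $\{U_t\le R\}$, up to a null set. This gives~(\ref{set}).

By (\ref{weak}) and Fubini's theorem, $P(U_t<\infty)=1$ for almost all $t$. For such $t$ and
$\gamma_t(B)=0$ we let $R\to\infty$ in (\ref{set}) and obtain $\mu_t(B)=0$.
The set $B=\{f_t>e^{2R^2}\}$ satisfies $\gamma_t(B)\le e^{-2R^2}$.
Substituting it into (\ref{set}) and integrating in $t$ we arrive at~(\ref{dens}).
\end{proof}

Let now $A$ be positive definite and let $\gamma$ be the centered Gaussian measure with
covariance $(2A)^{-1}$. Consider a probability measure $\mu$ satisfying the stationary equation
\begin{equation}\label{fpk}
\int_{\mathbb{R}^d}\Bigl[\frac12\Delta\varphi+\langle -Ax+v,\nabla\varphi\rangle\Bigr]\,d\mu=0,
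\quad\varphi\in C_0^\infty(\mathbb{R}^d).
\end{equation}

\begin{theorem}\label{t2}
Suppose that $J=\int|A^{-1/2}v|\,d\mu<\infty$. Then
\begin{equation}\label{stat}
\mu(B)\le CJ/R+e^{R^2/2}\gamma(B)^{1/2}
\end{equation}
for all $R>0$ and all Borel sets $B$. Consequently, $\mu=f\cdot\gamma$ and
\begin{equation}\label{orl}
\int f\bigl(\log(1+f)\bigr)^\alpha\,d\gamma\le C(\alpha)(1+J^{2\alpha}),\quad 0<\alpha<1/2,
\end{equation}
where $C(\alpha)$ depends only on $\alpha$.
\end{theorem}

\begin{proof}
Let $\varrho(x)=(1+|x|^2)^{1/2}$. Let $\zeta_k$ be smooth, concave and nondecreasing, with
$\zeta_k(s)=s$ for $s\le k$ and $\zeta_k$ constant for $s\ge k+2$.
Up to a constant, $\zeta_k(\varrho)$ belongs to $C_0^\infty$. Since $\Delta\varrho\le d$
and $|\nabla\varrho|\le1$, equation (\ref{fpk}) gives
$$
\int\zeta_k'(\varrho)\frac{\langle Ax,x\rangle}{\varrho}\,d\mu\le\frac d2+\int|v|\,d\mu .
$$
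Letting $k\to\infty$ we see that $|x|\in L^1(\mu)$, so the whole drift is $\mu$-integrable.

The superposition principle \cite[Theorem~2.5]{Tr} states that every weakly continuous
probability solution of a Fokker--Planck equation on $[0,T]$, whose coefficients are integrable
with respect to the solution, is the family of marginals of a solution to the
corresponding martingale problem. By this principle and L\'evy's theorem, for each $T$ there is
a solution of (\ref{sde}) with $V_t=\int_0^tv(X_s)\,ds$ all of whose marginals equal $\mu$.
Here $\mathbb{E}\mathcal{V}\le TJ$. Averaging (\ref{set}) in $t$ we obtain
$$
\mu(B)\le CJ/R+e^{R^2/2}\frac1T\int_0^TP(Z_t\in B)^{1/2}\,dt .
$$
The law of $Z_t$ does not depend on $T$ and tends to $\gamma$ in variation as $t\to\infty$.
Letting $T\to\infty$ gives (\ref{stat}). As in the proof of Theorem~\ref{t1},
$\mu\ll\gamma$ and
$$
\mu\bigl(f>e^{2R^2}\bigr)\le\min\{1,CJ/R\}+e^{-R^2/2}.
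$$
Integrating this against $R^{2\alpha-1}\,dR$ yields~(\ref{orl}).
\end{proof}

We turn to perturbations that need not have bounded variation. Let $Y$ be a progressively
measurable process with paths in $L^2((0,T),\mathbb{R}^d)$. Set
$$
D_t=\Bigl(\frac{|Y_t|^2}{t}+\int_0^t\frac{|Y_t-Y_s|^2}{(t-s)^2}\,ds\Bigr)^{1/2},\qquad
\overline Y^{\,t}_s=(t-s)\int_0^s\frac{Y_q}{(t-q)^2}\,dq,
$$
$$
G_t=2\Bigl(\int_0^t\bigl|Ae^{-(t-s)A}\overline Y^{\,t}_s\bigr|^2\,ds\Bigr)^{1/2}.
$$
The process $\overline Y^{\,t}$ follows $Y$ with a feedback of strength $1/(t-s)$. This device is
familiar from coupling by change of measure \cite{ATW} and from the entropy estimates for
martingales in~\cite{EMZ}.

\begin{theorem}\label{t3}
Let $X_t=Z_t+Y_t$ for $t>0$. Then {\rm(\ref{set})} holds for every $t\in(0,T]$ with
$3D_t+G_t$ in place of $U_t$. In addition,
\begin{equation}\label{G}
\int_0^TG_t^2\,dt\le2\int_0^T|A^{1/2}Y_t|^2\,dt .
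\end{equation}
\end{theorem}

\begin{proof}
Fix $t$ and write $\overline Y=\overline Y^{\,t}$. This process is adapted and locally absolutely
continuous on $[0,t)$, with $\overline Y_0=0$ and
$\overline Y_s'=(Y_s-\overline Y_s)/(t-s)$. Consider a path with $D_t<\infty$ and put $Y_s=0$
for $s<0$. For $r>0$ let
$$
g(r)=\frac{Y_t-Y_{t-r}}r,\qquad h(r)=\int_r^\infty\frac{g(a)}a\,da .
$$
Then $\|g\|_{L^2(0,\infty)}=D_t$. For $r<t$ we have $rh(r)=Y_t-\overline Y_{t-r}$, whence
$\overline Y'_{t-r}=h(r)-g(r)$. By the Cauchy inequality, $|h(r)|\le r^{-1/2}D_t$, so
$\overline Y_s\to Y_t$ as $s\to t$. By Hardy's inequality, $\|h\|_{L^2}\le2D_t$, so
$\|\overline Y'\|_{L^2(0,t)}\le3D_t$. The process
$$
u_s=e^{-(t-s)A}\bigl(\overline Y_s'+2A\overline Y_s\bigr)
$$
is progressively measurable and $\|u\|_{L^2(0,t)}\le3D_t+G_t$. Moreover,
$e^{-(t-s)A}u_s$ is the derivative of $e^{-2(t-s)A}\overline Y_s$, so its integral over $(0,t)$
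equals $Y_t$. The first assertion now follows from Lemma~\ref{l1}.

We have $\overline Y^{\,t}_{t-r}=\int_r^tra^{-2}Y_{t-a}\,da$, where the weight $ra^{-2}$ has
integral $1$ over $(r,\infty)$. By Jensen's inequality and Fubini's theorem,
$$
\int_r^T\bigl|Ae^{-rA}\overline Y^{\,t}_{t-r}\bigr|^2\,dt\le\int_0^T|Ae^{-rA}Y_q|^2\,dq .
$$
Integrating in $r$ and using $\int_0^\infty|Ae^{-rA}y|^2\,dr=|A^{1/2}y|^2/2$
we obtain~(\ref{G}).
\end{proof}

For $A=0$ the only condition left is $D_t<\infty$. The next theorem shows that it is exact in
terms of moduli of continuity. The counterexample is a dynamic version of a Riesz product.

\begin{theorem}\label{t4}
Let $\delta\colon(0,1]\to(0,\infty)$ be nondecreasing and let $\delta(s)s^{-1/4}$ be
nonincreasing. Let $W$ be a one-dimensional Wiener process. Consider adapted processes $Y$
such that
\begin{equation}\label{mod}
|Y_t-Y_s|\le|t-s|^{1/2}\delta(|t-s|)\quad\hbox{whenever }0<|t-s|\le1 .
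\end{equation}

{\rm(i)} If $\int_0^1\delta(s)^2s^{-1}\,ds<\infty$, then for every such $Y$ and every $t>0$ the
variable $W_t+Y_t$ has a density.

{\rm(ii)} If this integral diverges, then there are such a process $Y$ and a Lebesgue null set
$\mathcal{N}$ for which $P(W_t+Y_t\in\mathcal{N})=1$ for all $t>0$.
\end{theorem}

\begin{proof}
In case (i) we have $D_t<\infty$, so Theorem~\ref{t3} applies with $A=0$ and $X_0=0$.
We prove (ii) in three steps.

{\it Step 1: construction.} Let $q\ge4$ be a large number to be fixed below. The constants
implied in $O(\cdot)$ do not depend on $q$. Put $\ell_n=q^{-n}$ and
$\delta_n=c\,\delta(\ell_n^2)$, where $0<c\le1/8$ is so small that $\delta_1\le q^{-3}$.
The assumptions on $\delta$ give
$$
\delta_{n+1}\le\delta_n\le q^{1/2}\delta_{n+1},\qquad
S_N:=\sum_{n=1}^N\delta_n^2\to\infty .
$$
Define by induction
$$
\vartheta^n=\frac1{\ell_n}\Bigl(W+\sum_{m<n}Y^m\Bigr),\qquad
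Y^n_t=\frac{\delta_n}{\ell_n}\int_{(t-\ell_n^2)^+}^t\sin\vartheta^n_s\,ds,\qquad n\ge1,
$$
and let $Y=\sum_nY^n$, $X=W+Y$. The process $Y^n$ is bounded by $\delta_n\ell_n$ and is Lipschitz
with constant $2\delta_n/\ell_n$. If $r=|t-s|\in(\ell_{n+1}^2,\ell_n^2]$ with $n\ge0$, then
$$
|Y_t-Y_s|\le2r\sum_{1\le m\le n}\frac{\delta_m}{\ell_m}+2\sum_{m>n}\delta_m\ell_m
\le\frac{4r\delta_n}{\ell_n}+4\delta_{n+1}\ell_{n+1}\le8c\,r^{1/2}\delta(r).
$$
So (\ref{mod}) holds. The same geometric sums show that
\begin{equation}\label{beta}
d\vartheta^n_s=\ell_n^{-1}\,dW_s+\beta^n_s\,ds,\quad
|\beta^n_s|\le4q^{-1/2}\delta_n\ell_n^{-2},\quad
\sum_{m>n}|Y^m|\le2q^{-1}\delta_n\ell_n .
\end{equation}

{\it Step 2: the variables $\cos(X_t/\ell_n)$.} Fix $t>0$ and $n_0$ with $\ell_{n_0}^2<t$.
For $n>n_0$ let
$$
\zeta_n=\sin\vartheta^n_t\cdot\ell_n^{-2}\int_{t-\ell_n^2}^t\sin\vartheta_s^n\,ds,\qquad
M_n=-\ell_n^{-1}\int_0^te^{-(t-s)/(2\ell_n^2)}\sin\vartheta^n_s\,dW_s .
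$$
By Taylor's formula and (\ref{beta}),
$\cos(X_t/\ell_n)=\cos\vartheta^n_t-\delta_n\zeta_n+O(\delta_n/q)$.
Applying It\^o's formula to $e^{s/(2\ell_n^2)}\cos\vartheta^n_s$ and using (\ref{beta}) again,
we obtain
\begin{equation}\label{cos}
\cos(X_t/\ell_n)=e^{-t/(2\ell_n^2)}+M_n-\delta_n\zeta_n+O(q^{-1/2}\delta_n).
\end{equation}
By the It\^o isometry,
$|\mathbb{E}M_mM_n|\le2\ell_m\ell_n/(\ell_m^2+\ell_n^2)\le2q^{-|m-n|}$. Hence
\begin{equation}\label{M}
\Bigl\|\sum_{n_0<n\le N}\delta_nM_n\Bigr\|_{L^2(P)}\le2S_N^{1/2}.
\end{equation}

Let $\mathcal{G}_j=\mathcal{F}_{t-\ell_j^2}$ for $j\ge n_0$. On the interval
$[t-\ell_{n-1}^2,t]$ the term $\beta^n$ changes $\vartheta^n$ by at most
$4q^{3/2}\delta_n\le4/q$. Dropping this term and using
$2\sin x\sin y=\cos(x-y)-\cos(x+y)$, we find for $t-\ell_n^2\le s\le t$ that
$$
\mathbb{E}\bigl(\sin\vartheta^n_t\sin\vartheta^n_s\,|\,\mathcal{G}_{n-1}\bigr)
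=\frac12e^{-(t-s)/(2\ell_n^2)}+O\bigl(e^{-2(q^2-1)}+q^{-1}\bigr).
$$
Therefore, if $q$ is large enough,
\begin{equation}\label{mean}
\mathbb{E}(\zeta_n|\mathcal{G}_{n-1})=1-e^{-1/2}+O(q^{-1})\ge1/3 .
\end{equation}
For $j\ge n$, stopping $\vartheta^n$ at time $t-\ell_j^2$ changes each of its values on $[0,t]$
by at most $2q^{n-j}$ in $L^2(P)$. Hence
$\|\zeta_n-\mathbb{E}(\zeta_n|\mathcal{G}_j)\|_{L^2(P)}\le4q^{n-j}$. It follows that
$$
\zeta_n-\mathbb{E}(\zeta_n|\mathcal{G}_{n-1})=\sum_{k\ge0}d_{n,k},\qquad
d_{n,k}=\mathbb{E}(\zeta_n|\mathcal{G}_{n+k})-\mathbb{E}(\zeta_n|\mathcal{G}_{n+k-1}),
$$
where $\|d_{n,k}\|_{L^2(P)}\le4\min\{1,q^{1-k}\}$. For fixed $k$ the variables $d_{n,k}$ are
orthogonal. Thus
\begin{equation}\label{zeta}
\Bigl\|\sum_{n_0<n\le N}\delta_n^2
\bigl(\zeta_n-\mathbb{E}(\zeta_n|\mathcal{G}_{n-1})\bigr)\Bigr\|_{L^2(P)}\le CS_N^{1/2}.
\end{equation}

{\it Step 3: the null set.} Fix $q$ so large that (\ref{mean}) holds and the last term in
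(\ref{cos}) does not exceed $\delta_n/12$. This choice does not depend on $t$. Put
$$
F_N(x)=S_N^{-1}\sum_{n=1}^N\delta_n\cos(x/\ell_n).
$$
By (\ref{cos})--(\ref{zeta}), whenever $S_N\ge1$ we have
$$
F_N(X_t)\le-1/4+\eta_N,\qquad\|\eta_N\|_{L^2(P)}\le C(t)S_N^{-1/2}.
$$
The same application of It\^o's formula to $W/\ell_n$ gives
$\|F_N(W_1)\|_{L^2(P)}\le CS_N^{-1/2}$. Choose $N_k$ with $S_{N_k}\ge k^2$. Then
$\eta_{N_k}\to0$ and $F_{N_k}(W_1)\to0$ almost surely. Hence the set
$$
\mathcal{N}=\Bigl\{x\colon\limsup_{k\to\infty}F_{N_k}(x)\le-1/4\Bigr\}
$$
has Lebesgue measure zero, and $P(X_t\in\mathcal{N})=1$ for all $t>0$.
\end{proof}

\begin{remark}\label{r1}
\rm
Case (ii) includes $\delta(s)=(2+\log(1/s))^{-1/2}$. Then $Y$ has zero quadratic variation, so
$W+Y$ is a Dirichlet process in the sense of F\"ollmer \cite{Fo}, with quadratic variation $t$.
By Fubini's theorem it almost surely spends almost all of its time in $\mathcal{N}$,
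so it has no occupation density.
\end{remark}

\section{Infinite-dimensional extensions}

We work in the space $\mathbb{R}^\infty$ of real sequences, and $|\cdot|$ denotes the $l^2$-norm.
Let $A$ be the diagonal operator with entries $\lambda_n\ge0$, let $W=(w_n)$ be a sequence of
independent $(\mathcal{F}_t)$-Wiener processes, and put
$$
|h|_*^2=\sum_{n=1}^\infty\frac{h_n^2}{1+\lambda_n}.
$$
The process $Z$ and equation (\ref{sde}) are understood coordinatewise, and $\mu_t$, $\gamma_t$
have the same meaning as before. Noise with a nondegenerate diagonal covariance is reduced to
this case by rescaling the coordinates.

\begin{theorem}\label{t5}
Suppose that one of the following conditions holds.

{\rm(a)} The process $X$ satisfies {\rm(\ref{sde})}, where $V$ is adapted, has right-continuous
coordinates, $V_0=0$, and almost surely $V$ has finite variation on $[0,T]$ in the norm $|\cdot|_*$.

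{\rm(b)} $X_t=Z_t+Y_t$ for $t>0$, where $Y$ is progressively measurable and almost surely
$$
\int_0^T|(1+A)^{1/2}Y_t|^2\,dt+\int_0^T\!\int_0^T\frac{|Y_t-Y_s|^2}{|t-s|^2}\,ds\,dt<\infty .
$$
Then $\mu_t\ll\gamma_t$ for almost all $t\in(0,T]$. In case {\rm(a)} estimate {\rm(\ref{dens})}
holds with the same constant.
\end{theorem}

\begin{proof}
In case (a) the first $d$ coordinates of $X$ satisfy the assumptions of Theorem~\ref{t1}.
Formula (\ref{control}) acts coordinatewise, so the corresponding processes $U^d_t$ increase
with $d$ to a limit $U_t$. The variation $\mathcal{V}$ is finite and dominates the variations
of the projections. Hence (\ref{weak}) holds for $U$. For $t$ outside a countable set,
(\ref{set}) holds for all cylindrical sets. Since every Borel set can be approximated
by cylindrical ones with respect to $\mu_t+\gamma_t$, it holds for all Borel sets.
We conclude as in Theorem~\ref{t1}.

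In case (b) we argue in the same way with Theorem~\ref{t3}. The quantities $D_t$ and $G_t$ for the
projections increase with $d$. Their limits are almost surely finite for almost all $t$, by the
assumption on $Y$ and (\ref{G}).
\end{proof}

For Markov solutions there are no exceptional times. Assume that $\lambda_n>0$ and
$\sum_n\lambda_n^{-1}<\infty$. Let $\gamma$ be the product of the centered Gaussian measures with
variances $(2\lambda_n)^{-1}$; it is concentrated on $l^2$. Let $E\subset l^2$ be a Borel set and
let $F\colon E\to l^2$ be a Borel mapping. By a solution of
\begin{equation}\label{crit}
dX_t=\bigl(-AX_t+A^{1/2}F(X_t)\bigr)\,dt+dW_t
\end{equation}
we mean an adapted $E$-valued process with continuous coordinates, on some filtered probability
space, such that almost surely $\int_0^T|F(X_t)|\,dt<\infty$ for all $T$ and (\ref{crit}) holds
coordinatewise. Uniqueness is not assumed.

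\begin{theorem}\label{t6}
Let $P_t(x,\cdot)$ be a Markov transition function on $E$ such that, for each $x\in E$, the measures
$P_t(x,\cdot)$ are the marginals of a solution of {\rm(\ref{crit})} starting from $x$. Then
$P_t(x,\cdot)\ll\gamma$ for all $t>0$ and all $x\in E$. Every invariant probability measure of
$P_t$ is absolutely continuous with respect to $\gamma$.
\end{theorem}

\begin{proof}
For $y\in l^2$ and $s>0$ we have $\sum_ne^{-4s\lambda_n}<\infty$ and
$\sum_n\lambda_ne^{-2s\lambda_n}y_n^2<\infty$. By Kakutani's theorem (see \cite{B98}), the law of
$Z_s$ with $Z_0=y$ is equivalent to $\gamma$. So Theorem~\ref{t5} shows that, for each $y\in E$, one
has $P_s(y,\cdot)\ll\gamma$ for almost all $s$.

Let $\gamma(B)=0$. The function $(s,y)\mapsto P_s(y,B)$ is jointly measurable, since the coordinates
of solutions are continuous. By Fubini's theorem, for almost all $s$ we have $P_s(y,B)=0$ for
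$\gamma$-almost all $y\in E$. Given $t$ and $x$, pick $s\in(0,t)$ with this property such that also
$P_{t-s}(x,\cdot)\ll\gamma$. Then
$$
P_t(x,B)=\int_EP_s(y,B)\,P_{t-s}(x,dy)=0 .
$$
Integrating in $x$ gives the assertion about invariant measures.
\end{proof}

The stationary equation can be treated without any process on $\mathbb{R}^\infty$. Now we only
assume that $\lambda_n>0$, and $\gamma$ is the same product measure. Let $v=(v_n)$ be a Borel
mapping. A probability measure $\mu$ on $\mathbb{R}^\infty$ with $v_n\in L^1(\mu)$ is called a
stationary solution if the identity in (\ref{fpk}) holds for all functions
$\varphi(x_1,\ldots,x_d)$ with $\varphi\in C_0^\infty(\mathbb{R}^d)$, $d\ge1$.

\begin{theorem}\label{t7}
If $\mu$ is a stationary solution and
$$
J=\int\Bigl(\sum_{n=1}^\infty\lambda_n^{-1}v_n^2\Bigr)^{1/2}\,d\mu<\infty,
$$
then $\mu\ll\gamma$, and {\rm(\ref{stat})} and {\rm(\ref{orl})} hold with the same constants.
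\end{theorem}

\begin{proof}
We use the reduction to finite dimensions from \cite[Section~3]{BSS}. The projection of $\mu$ to
$\mathbb{R}^d$ satisfies (\ref{fpk}) with $v$ replaced by the conditional expectation of
$(v_1,\ldots,v_d)$ given $x_1,\ldots,x_d$. By Jensen's inequality this does not increase $J$.
So (\ref{stat}) holds for cylindrical sets, hence for all Borel sets. The remaining assertions
follow from (\ref{stat}) as in Theorem~\ref{t2}.
\end{proof}

\begin{remark}\label{r2}
\rm
Let $u$ be a continuous weak solution of
$$
\partial_tu=\partial_x^2u+\partial_xg(u)+h(u)+\dot W+\eta
$$
on the circle, where $\dot W$ is space-time white noise, $g$ and $h$ are Borel functions, and $\eta$
is an adapted random measure of finite variation on $[0,T]\times S^1$. For example, $\eta$ can be a
reflection measure of the type introduced in \cite{NP}. Here $|\cdot|_*$ is the norm of $H^{-1}$,
which is dominated by the total variation norm on measures. So Theorem~\ref{t5} applies once
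$$
\int_0^T\bigl(\|g(u_t)\|_{L^2}+\|h(u_t)\|_{L^1}\bigr)\,dt<\infty\quad\hbox{almost surely.}
$$
For the Cahn--Hilliard equation $\partial_tu=-\Delta^2u+\Delta g(u)+\dot W$ on a torus the
corresponding condition is $\int_0^T\|g(u_t)\|_{L^2}\,dt<\infty$. Equivalence of measures cannot be
expected in this generality, since a reflected solution stays nonnegative.
\end{remark}

\begin{remark}\label{r3}
\rm
Three features of Theorems \ref{t5} and \ref{t7} cannot be improved.

(i) {\it The norm.} If $V_t=tv$ with a constant sequence $v$, then $X_t-Z_t$ is a deterministic shift.
Its squared Cameron--Martin norm equals
$$
\sum_n2\lambda_n^{-1}\tanh(t\lambda_n/2)\,v_n^2,
$$
where the coefficient is $t$ if $\lambda_n=0$. So if $|v|_*=\infty$, then $\mu_t$ and $\gamma_t$ are
mutually singular for all $t>0$.

(ii) {\it The exceptional times.} Let $\lambda_n=2^n$, let $e_n$ be the standard basis, and let
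$dV_t=v_t\,dt$ with $v_{1-a}=2^{n/2}e_n$ for $2^{-n}<a\le2^{1-n}$. Then $|v_t|_*\le1$. However, the
$n$th coordinate of $X_1-Z_1$ is at least $e^{-2}2^{-n/2}$, so this shift does not belong to the
Cameron--Martin space and $\mu_1$ is singular with respect to $\gamma_1$.

(iii) {\it The exponent in {\rm(\ref{orl})}.} Again let $\lambda_n=2^n$. Define a $1$-periodic function
$v(t)$ by $v_1=0$ and
$$
v_n(t)=2^{n/2}N^{-1}4^NI_{(0,4^{-N})}(t),\quad t\in[0,1),\quad N\le n<2N,\quad N=2,4,8,\ldots
$$
Then $\int_0^1|A^{-1/2}v(t)|\,dt\le\sum_NN^{-1/2}<\infty$. Put
$$
y(t)=\int_{-\infty}^te^{-(t-s)A}v(s)\,ds,
$$
and let $\mu$ be the law of $\xi+y(\tau)$, where $\xi$ has the law $\gamma$ and $\tau$ is independent
of $\xi$ and uniform on $[0,1]$. Differentiating $\mathbb{E}\varphi(\xi+y(t))$ in $t$ and integrating
over the period, we see that $\mu$ is a stationary solution for the drift
$\mathbb{E}(v(\tau)\,|\,\xi+y(\tau)=x)$. By Jensen's inequality $J<\infty$, so $\mu=f\cdot\gamma$.

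Consider the seminorm $Q(x)=\sup_{n\ge2}\lambda_n^{1/2}|x_n|(\log n)^{-1/2}$. It is finite
$\gamma$-almost everywhere. By Fernique's theorem (see \cite{B98}),
$Qe^{\varepsilon Q^2}\in L^1(\gamma)$ for some $\varepsilon>0$. Also,
$$
fQ\le\varepsilon^{-1/2}f\bigl(\log(1+f)\bigr)^{1/2}+Qe^{\varepsilon Q^2}.
$$
For $2^{-n}<t<2^{1-n}$ and $n\ge2$ we have $y_n(t)\ge e^{-2}2^{n/2}/n$. By the convexity of $Q$,
$$
\int fQ\,d\gamma\ge\int_0^1Q(y(t))\,dt\ge e^{-2}\sum_{n\ge2}\frac1{n\sqrt{\log n}}=\infty .
$$
Thus $f(\log(1+f))^{1/2}$ is not $\gamma$-integrable. The same lower bound shows that the
Cameron--Martin norm of $y(t)$ is not integrable in $t$, so the weak type estimate (\ref{weak})
has no strong type counterpart.
\end{remark}

\end{document}
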